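\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{fact*}{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\nil}{\langle\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\BIu}{\mathrm{BI}^{\circ}}
\newcommand{\BID}{\mathrm{BI}_{\mathrm{D}}}
\newcommand{\BIM}{\mathrm{BI}_{\mathrm{M}}}
\newcommand{\FAN}{\mathrm{FAN}}
\newcommand{\LPO}{\mathrm{LPO}}
\newcommand{\NOS}{\mathrm{NOS}}
\newcommand{\CAD}{\mathrm{CA}_{\mathrm{D}}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\DC}{\mathrm{DC}}
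\newcommand{\TI}{\mathrm{TI}}
\newcommand{\ACA}{\mathrm{ACA}}
\newcommand{\ATR}{\mathrm{ATR}}
\newcommand{\CZF}{\mathrm{CZF}}
\newcommand{\PCA}[1]{\Pi^1_{#1}\text{-}\mathrm{CA}}
\newcommand{\SAC}[1]{\Sigma^1_{#1}\text{-}\mathrm{AC}}
\newcommand{\SDC}[1]{\Sigma^1_{#1}\text{-}\mathrm{DC}}
\newcommand{\IsBar}{\operatorname{Bar}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\ev}{\rightsquigarrow}
\newcommand{\df}{\;:\Leftrightarrow\;}

\title{The strength of unrestricted bar induction and its weakenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brouwer's bar induction is usually postulated only for decidable or monotone bars, since Kleene observed that the unrestricted scheme contradicts the continuity principle. We determine the proof-theoretic strength of the unrestricted scheme over elementary intuitionistic analysis: it proves exactly the $\Pi^1_3$-sentences provable in the classical theory $\Pi^1_2\text{-}\mathrm{CA}+\mathrm{BI}$. The same is true of monotone bar induction with countable choice and the limited principle of omniscience. The upper bound comes from a realisability model of multivalued $\Sigma^1_2$-definable operations, and the lower bound from a forcing translation. We also show that, in the presence of choice and omniscience, decidable bar induction stays at the Bachmann--Howard ordinal, while the full fan theorem has the strength of $\ATR$.
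\end{abstract}

\tableofcontents

\section{Introduction}

Brouwer's bar theorem \cite{brouwer} says that one may argue by induction from a bar of the tree of finite sequences down to its root. Write
\[\IsBar(R) \df \forall\alpha\,\exists n\,R(\overline{\alpha}n), \qquad \Ind(Q) \df \forall s\,(\forall m\,Q(s*m)\to Q(s)).\]
If no condition is placed on the bar, the principle becomes the scheme of \emph{unrestricted bar induction},
\[\IsBar(R)\land\forall s\,(R(s)\to Q(s))\land\Ind(Q)\to Q(\nil), \tag{$\BIu$}\]
for arbitrary formulae $R$ and $Q$. Kleene \cite{kleene-vesley} noticed that this scheme, though classically true, conflicts with Brouwer's continuity principle. Indeed, it implies the limited principle of omniscience $\LPO$; see also \cite{kawai}. Intuitionists therefore use one of the following:
\begin{enumerate}[label=$(\arabic*)$]
\item \emph{decidable bar induction} $\BID$, with the extra premise $\forall s\,(R(s)\lor\neg R(s))$;
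\item \emph{monotone bar induction} $\BIM$, with the extra premise $\forall s\,\forall m\,(R(s)\to R(s*m))$;
\item the \emph{fan theorem} $\FAN$, which for an arbitrary formula $R$ reads
\[\forall\alpha\in2^{\N}\,\exists n\,R(\overline{\alpha}n)\to\exists\ell\,\forall s\in2^{\ell}\,\exists t\sqsubseteq s\,R(t).\]
\end{enumerate}

The restricted schemes are proof-theoretically modest. By a theorem of Solovay \cite{moschovakis}, Kleene's intuitionistic analysis with Markov's principle, which proves all three, is equiconsistent with the classical theory $\ACA+\TI$. Here $\TI$ is transfinite induction, for all formulae, along well-founded relations that are sets. This theory has the Bachmann--Howard ordinal. (Proof theorists usually write $\mathrm{BI}$ for $\TI$, a name that would be confusing here.) Omniscience on its own is also modest: Rathjen \cite{rathjen-lpo} showed that $\LPO$ and dependent choice can be added to the set theory $\CZF$ without passing the Bachmann--Howard ordinal. With classical logic, on the other hand, bar induction for arbitrary formulae gives full second-order arithmetic \cite{howard-kreisel}.

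The unrestricted scheme over intuitionistic logic lies somewhere between these two levels. Fujiwara \cite{fujiwara} decomposed it into $\BIM$ and the constant domain axiom for number quantifiers, and Nemoto and Sato \cite{nemoto-sato} measured fragments of Brouwer's principles of low logical complexity in the presence of $\LPO$. To our knowledge, the strength of the full scheme has remained undetermined. We settle this over elementary intuitionistic analysis $\EL$, writing $\AC$ and $\DC$ for countable and dependent choice of functions.

\begin{theorem}\label{thm:main}
The following theories prove the same $\Pi^1_3$-sentences:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\EL+\BIu$;
\item $\EL+\AC+\LPO+\BIM$;
\item $\EL+\AC+\DC+\BIu$;
\item the classical theory $\PCA{2}+\TI$.
\end{enumerate}
\end{theorem}

So omniscience, when added to monotone bar induction and countable choice, raises the strength all the way to $\Pi^1_2$-comprehension.

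Section~\ref{sec:axioms} collects some direct consequences of $\BIu$. In Section~\ref{sec:upper}, we prove the upper bound by a realisability argument in which application is given by a universal formula of the analytical hierarchy. Wang \cite{wang} uses this technique, with single-valued $\Sigma^1_1$ functions on $\N$, to realise omniscience and choice in $\SAC{1}$. Our operations act on Baire space and may have many values, as in the non-deterministic realisability of \cite{cohen-faro-tate}. In Section~\ref{sec:lower}, we prove the lower bound using the forcing method of Coquand and Hofmann \cite{coquand-hofmann} and Avigad \cite{avigad}. Its closest precedent is classical: Normann and Sanders \cite{normann-sanders} showed that nonstandard compactness of Cantor space with $\Pi^1_1$-transfer reaches $\Pi^1_2$-comprehension. Finally, Section~\ref{sec:weaker} computes what is left when $\BIM$ is replaced by $\BID$ or $\FAN$.

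\section{Axiomatising bar induction}\label{sec:axioms}

\subsection{The formal theories}

The theory $\EL$ \cite{troelstra-van-dalen} has intuitionistic logic and two sorts, for numbers and for functions $\N\to\N$. Its terms are built from primitive recursive function symbols by application, $\lambda$-abstraction and primitive recursion. Its atomic formulae are equations between number terms, and $\bot$ is $0=1$. Equality of functions is defined pointwise. The axioms are the defining equations, induction for all formulae, and quantifier-free choice $\forall n\,\exists m\,\theta(n,m)\to\exists\alpha\,\forall n\,\theta(n,\alpha(n))$.

Pairs and finite sequences are coded bijectively by numbers. We write $\overline{\alpha}n$ for the sequence of the first $n$ values of $\alpha$, $s*m$ for $s$ followed by $m$, $\sqsubseteq$ for the initial segment relation, and $2^\ell$ for the set of binary sequences of length $\ell$. A function $\gamma$ codes the sequence of functions $\gamma_n=\lambda m.\gamma(\tuple{n,m})$. The quantifier $\forall\alpha\in2^{\N}$ is read by substituting $\lambda m.\min(\alpha(m),1)$ for $\alpha$.

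We will use the following principles, in which $\varphi,\psi$ are arbitrary formulae with parameters:
\begin{align*}
&\forall\alpha\,(\exists n\,\alpha(n)=0\lor\forall n\,\alpha(n)\neq0), \tag{$\LPO$}\\
&\forall n\,(\varphi(n)\lor\psi(n))\to\exists n\,\varphi(n)\lor\forall n\,\psi(n), \tag{$\NOS$}\\
&\forall n\,(\varphi(n)\lor\neg\varphi(n))\to\exists\alpha\,\forall n\,(\alpha(n)=0\leftrightarrow\varphi(n)), \tag{$\CAD$}\\
&\forall n\,\exists\alpha\,\varphi(n,\alpha)\to\exists\gamma\,\forall n\,\varphi(n,\gamma_n), \tag{$\AC$}\\
&\forall n\,\forall\alpha\,\exists\beta\,\varphi(n,\alpha,\beta)\to\forall\alpha\,\exists\gamma\,(\gamma_0=\alpha\land\forall n\,\varphi(n,\gamma_n,\gamma_{n+1})). \tag{$\DC$}
\end{align*}
A formula is \emph{arithmetic}, or $\Sigma^1_0$, or $\Pi^1_0$, if it has no function quantifiers. A $\Sigma^1_{k+1}$-formula is $\exists\beta\,\varphi$ with $\varphi$ in $\Pi^1_k$, and a $\Pi^1_{k+1}$-formula is $\forall\beta\,\varphi$ with $\varphi$ in $\Sigma^1_k$. Vacuous quantifiers are ignored.

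The classical theories $\ACA$, $\ATR$, $\SAC{k}$, $\SDC{k}$ and $\PCA{k}$ are those of Simpson \cite{simpson}, always with full induction. We formulate them over $\EL$ with classical logic, identifying sets with their characteristic functions. For a relation $\prec$ coded by a function, $\WF(\prec)$ is $\forall\alpha\,\exists n\,\neg(\alpha(n+1)\prec\alpha(n))$, and $\TI$ is the scheme
\[\WF(\prec)\land\forall m\,(\forall m'\prec m\,\varphi(m')\to\varphi(m))\to\forall m\,\varphi(m).\]
By \emph{$\Sigma^1_k$-separation} we mean the scheme, for $\Sigma^1_k$-formulae $\varphi_0,\varphi_1$,
\[\forall n\,\neg(\varphi_0(n)\land\varphi_1(n))\to\exists\alpha\,\forall n\,\bigl((\varphi_0(n)\to\alpha(n)=0)\land(\varphi_1(n)\to\alpha(n)=1)\bigr).\]

We will rely on the following results from \cite{simpson}:

\begin{fact*}\leavevmode
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item Over $\ACA$, the theory $\ATR$ is equivalent to $\Sigma^1_1$-separation \textup{(V.5.1)}.
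\item $\ACA+\TI$ implies $\ATR$ \textup{(VII.2.19)}, and $\ATR$ implies $\SAC{1}$ \textup{(V.8.3)}.
\item $\PCA{2}$ implies $\SAC{2}$ and $\SDC{2}$ \textup{(VII.6.9)}.
\item \textup{(Kondo's theorem, section VI.2.)} For each $\Pi^1_1$-formula $\psi(X,Y)$ there is a $\Pi^1_1$-formula $F(X,Y)$ such that $\PCA{1}$ proves $F(X,Y)\to\psi(X,Y)$ and $\exists Y\,\psi(X,Y)\to\exists!Y\,F(X,Y)$.
\end{enumerate}
\end{fact*}

\subsection{Omniscience from bar induction}

Let $\SC_1$ denote the semi-classical theory $\EL+\NOS+\CAD$. The next two propositions are essentially known, compare \cite{howard-kreisel,fujiwara}, but their proofs are short. Note that $\BIu$ follows by logic from its instances with $R=Q$.

\begin{proposition}\label{prop:basic}
$\EL+\BIu$ proves $\NOS$, $\CAD$ and $\FAN$. Moreover, $\EL+\BID$ proves $\TI$.
\end{proposition}

\begin{proof}
For $\NOS$, assume $\forall n\,(\varphi(n)\lor\psi(n))$. Let $Q(\nil)$ be the desired conclusion, and let $Q(s)$ be $\psi(s(0))$ for $s\neq\nil$. Given $\alpha$, either $\varphi(\alpha(0))$ and hence $Q(\overline{\alpha}0)$, or $\psi(\alpha(0))$ and hence $Q(\overline{\alpha}1)$. So $\IsBar(Q)$, and $\Ind(Q)$ is immediate.

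For $\CAD$, let $\varphi$ be decidable and let $C(n,m)$ be the decidable formula $m=0\leftrightarrow\varphi(n)$. Put
\[Q(s)\df\exists\alpha\,\forall n\,C(n,\alpha(n))\lor\exists n<|s|\,\neg C(n,s(n)).\]
By $\NOS$, each $\alpha$ satisfies $\forall n\,C(n,\alpha(n))$ or $\exists n\,\neg C(n,\alpha(n))$, so $\IsBar(Q)$. For any $s$ there is $m\leq1$ with $C(|s|,m)$, and then $Q(s*m)$ implies $Q(s)$. So $\Ind(Q)$, and $Q(\nil)$ gives the required function.

For $\FAN$, let $Q(s)$ say: if $s$ is binary, then for some $\ell\geq|s|$, every extension of $s$ in $2^\ell$ has an initial segment satisfying $R$. The premise of $\FAN$ gives $\IsBar(Q)$. Taking the larger of the bounds for $s*0$ and $s*1$ gives $\Ind(Q)$.

For $\TI$, assume its premises. Let $R(s)$ say that $s$ is not $\prec$-descending, which is a decidable bar. Let $Q(s)$ say that $\varphi(m)$ holds whenever $s*m$ is $\prec$-descending. Clearly $R(s)\to Q(s)$. If $s*m$ is descending and $Q(s*m)$, then $\forall m'\prec m\,\varphi(m')$, so $\varphi(m)$. Thus $\Ind(Q)$, and $Q(\nil)$ says $\forall m\,\varphi(m)$.
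\end{proof}

\begin{proposition}[$\EL+\AC+\LPO$]\label{prop:monotone}
The schemes $\NOS$ and $\CAD$ hold, and $\BIM$ implies $\BIu$.
\end{proposition}

\begin{proof}
If $\forall n\,(\varphi(n)\lor\psi(n))$, then $\AC$ gives $\alpha$ such that $\alpha(n)=0$ implies $\varphi(n)$ and $\alpha(n)\neq0$ implies $\psi(n)$. Taking $\psi=\neg\varphi$ gives $\CAD$, and applying $\LPO$ to $\alpha$ gives $\NOS$.

Now assume $\IsBar(Q)$ and $\Ind(Q)$, and let $Q'(s)$ be $\exists t\sqsubseteq s\,Q(t)$. This is a monotone bar. If $\forall m\,Q'(s*m)$, then $\forall m\,(Q'(s)\lor Q(s*m))$. By $\NOS$, either $Q'(s)$ or $\forall m\,Q(s*m)$, and the latter also implies $Q'(s)$. So $\BIM$ gives $Q'(\nil)$, that is, $Q(\nil)$.
\end{proof}

Thus the theories in Theorem~\ref{thm:main} satisfy $\text{(a)}\subseteq\text{(b)}\subseteq\text{(c)}$. Next, we check that the usual normal forms are available. Let
\[\sigma_1(p)\df\exists\beta\,\forall n\ p(\overline{\beta}n)=0,\qquad\sigma_2(p)\df\exists\beta\,\forall\gamma\,\exists n\ p(\tuple{\overline{\beta}n,\overline{\gamma}n})=0.\]

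\begin{lemma}[$\SC_1$]\label{lem:normal}
Arithmetic formulae are decidable. If $k\in\{1,2\}$ and $\varphi$ is a $\Sigma^1_k$-formula, then for all values of its parameters there is $p$ with $\varphi\leftrightarrow\sigma_k(p)$.
\end{lemma}

\begin{proof}
Decidability follows from $\NOS$ by induction on the formula. Hence arithmetic formulae can be put in prenex form, and their Skolem functions exist by $\CAD$ and quantifier-free choice. Merging these functions with $\beta$, we see that any $\Sigma^1_1$-formula is equivalent to $\exists\beta\,\forall n\,\theta_0$ with $\theta_0$ quantifier-free. For arithmetic $\theta$, the formula $\forall\gamma\,\theta$ is equivalent to $\neg\exists\gamma\,\neg\theta$. So any $\Sigma^1_2$-formula is equivalent to $\exists\beta\,\forall\gamma\,\exists n\,\theta_1$ with $\theta_1$ quantifier-free.

By Kleene's normal form theorem for $\Sigma^0_1$-formulae, which holds in $\EL$, we may assume that $\beta,\gamma,n$ enter $\theta_0$ and $\theta_1$ only through $\overline{\beta}n$ and $\overline{\gamma}n$. Let $p$ be the characteristic function of the resulting predicate of sequences.
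\end{proof}

The feature of $\BIu$ that we need most is omniscience for one function quantifier:

\begin{proposition}[$\EL+\BIu$]\label{prop:omniscience}
For every arithmetic formula $\theta$, we have $\exists\beta\,\theta(\beta)\lor\forall\beta\,\neg\theta(\beta)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:normal}, it is enough to decide $\sigma_1(p)$. Let $E(s)$ say that some $\beta$ extending $s$ satisfies $\forall n\,p(\overline{\beta}n)=0$, and let $Q(s)$ be $E(s)\lor\neg E(s)$.

Given $\alpha$, either $\forall n\,p(\overline{\alpha}n)=0$, in which case $E(\overline{\alpha}0)$, or $p(\overline{\alpha}n)\neq0$ for some $n$, in which case $\neg E(\overline{\alpha}n)$. So $\IsBar(Q)$. If $\forall m\,Q(s*m)$, then $\NOS$ gives $\exists m\,E(s*m)$ or $\forall m\,\neg E(s*m)$, that is, $E(s)$ or $\neg E(s)$. So $\Ind(Q)$, and $Q(\nil)$ decides $\sigma_1(p)$.
\end{proof}

Let $\SC_2$ be $\SC_1$ together with the scheme of Proposition~\ref{prop:omniscience}. We have shown that $\EL+\BIu$ contains $\SC_2+\FAN+\TI$.

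\section{An upper bound for \texorpdfstring{$\EL+\BIu$}{unrestricted bar induction}}\label{sec:upper}

\subsection{Multivalued \texorpdfstring{$\Sigma^1_k$}{Sigma(1,k)} operations}

Fix $k\in\{1,2\}$; the case $k=1$ will be used in Section~\ref{sec:weaker}. We work in the classical theory $\SAC{k}$. Up to provable equivalence, the $\Sigma^1_k$-formulae then include the $\Pi^1_{k-1}$-formulae and are closed under $\land$, $\lor$, number quantifiers and existential function quantifiers.

In this section, the letters $a,b,c,d,g,h,r,v,w$ also range over functions. Pairs $\tuple{a,b}$ of functions are formed by interleaving, with projections $\pi_0,\pi_1$. A number written in place of a function stands for the constant function.

Let $U(e,w,b,c)$ be a universal $\Sigma^1_k$-formula: each $\Sigma^1_k$-formula in the variables $w,b,c$ is provably equivalent to $U(e,w,b,c)$ for some numeral $e$. We say that $c$ is a \emph{value} of $a$ at $b$ when
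\[a\cdot b\ev c\df U((\pi_0a)(0),\pi_1a,b,c).\]
There may be no values, or many. We abbreviate $\exists d\,(a\cdot b\ev d\land d\cdot b'\ev c)$ to $a\cdot b\cdot b'\ev c$.

Every $\Sigma^1_k$-formula $\rho(b,c)$ with parameters has a \emph{code} $\tuple{e,w}$, where $w$ is the tuple of its parameters, such that $\tuple{e,w}\cdot b\ev c$ if and only if $\rho(b,c)$. The code is a term in the parameters, so it may be used inside other $\Sigma^1_k$-formulae. For a term $t$, we write $\Lambda b.t$ for the code of $c=t$. When the input is meant to be a number $n$, it is read off as $b(0)$, and we write $\Lambda n.t$.

\subsection{Realisability of choice and omniscience}

We define $a\Vdash\varphi$ by recursion on $\varphi$. Say that a formula $\rho(c)$ \emph{yields} $\varphi$ if
\[\exists c\,\rho(c)\land\forall c\,(\rho(c)\to c\Vdash\varphi),\]
and write $a\cdot b\Vdash\varphi$ when the formula $a\cdot b\ev c$ yields $\varphi$. The clauses are
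\begin{align*}
a\Vdash t=u&\df t=u,\\
a\Vdash\varphi\land\psi&\df\pi_0a\Vdash\varphi\land\pi_1a\Vdash\psi,\\
a\Vdash\varphi\lor\psi&\df((\pi_0a)(0)=0\land\pi_1a\Vdash\varphi)\lor((\pi_0a)(0)\neq0\land\pi_1a\Vdash\psi),\\
a\Vdash\varphi\to\psi&\df\forall b\,(b\Vdash\varphi\to a\cdot b\Vdash\psi),\\
a\Vdash\forall n\,\varphi(n)&\df\forall n\ a\cdot n\Vdash\varphi(n),\\
a\Vdash\forall\alpha\,\varphi(\alpha)&\df\forall\alpha\ a\cdot\alpha\Vdash\varphi(\alpha),\\
a\Vdash\exists n\,\varphi(n)&\df\pi_1a\Vdash\varphi((\pi_0a)(0)),\\
a\Vdash\exists\alpha\,\varphi(\alpha)&\df\pi_1a\Vdash\varphi(\pi_0a).
\end{align*}
We say that $\varphi$ is \emph{realised} in a theory if there is a $\Sigma^1_k$-formula which, provably in that theory, yields $\varphi$ for all values of the free variables.

Two observations will be used throughout.
\begin{itemize}
\item \emph{Abstraction.} If $\rho(b,c)$ is $\Sigma^1_k$ and yields $\psi$ whenever $b\Vdash\varphi$, then its code realises $\varphi\to\psi$. Universal quantifiers are handled in the same way.
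\item \emph{Composition.} If $\rho(d)$ yields $\varphi$, and $\rho'(d,c)$ yields $\psi$ whenever $d\Vdash\varphi$, then $\exists d\,(\rho(d)\land\rho'(d,c))$ yields $\psi$.
\end{itemize}

\begin{lemma}[$\SAC{k}$]\label{lem:logic}
Intuitionistic consequences of realised formulae are realised.
\end{lemma}

\begin{proof}
To each natural deduction of $\psi$ from $\varphi_1,\dots,\varphi_j$ we assign a $\Sigma^1_k$-formula $\rho(g^1,\dots,g^j,c)$ that yields $\psi$ whenever $g^i\Vdash\varphi_i$ for all $i$. The lemma then follows by composition.

An assumption $\varphi_i$ is assigned $c=g^i$. The introduction rules for $\to$ and $\forall$ use abstraction: the new formula says that $c$ is the code of the formula for the premise. The corresponding elimination rules compose with the application relation. The rules for $\land$ and the introduction rules for $\lor$ and $\exists$ compose with pairing and projections.

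For $\lor$-elimination, if $\rho_0,\rho_1,\rho_2$ belong to the three premises, we take
\[\exists d\,\bigl(\rho_0(d)\land(((\pi_0d)(0)=0\land\rho_1(\pi_1d,c))\lor((\pi_0d)(0)\neq0\land\rho_2(\pi_1d,c)))\bigr).\]
For $\exists$-elimination, we likewise substitute $\pi_0d$ or $(\pi_0d)(0)$ for the eigenvariable, and $\pi_1d$ for the realiser of the discharged assumption. The rule for $\bot$ is vacuous. The equality rules leave realisers unchanged, since only true equations have realisers.
\end{proof}

\begin{lemma}[$\SAC{k}$]\label{lem:arithmetic}
For each arithmetic formula $\theta$ there is a $\Sigma^1_k$-formula $\rho_\theta$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $\theta$ is true, then $\rho_\theta$ yields $\theta$;
\item if $\theta$ has a realiser, then $\theta$ is true.
\end{enumerate}
Statement \textup{(ii)} also holds for an arithmetic formula preceded by any string of quantifiers.
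\end{lemma}

\begin{proof}
We prove (i) and (ii) by simultaneous induction. For (i), take $c=0$ for equations and pairs for conjunctions. For $\exists n\,\theta(n)$, take
\[\exists n\,\exists d\,(\theta(n)\land\rho_\theta(n,d)\land c=\tuple{n,d}),\]
and treat disjunctions in the same way. For $\forall n\,\theta(n)$, use abstraction. For $\theta\to\theta'$, take the code of the operation that ignores its input and has as values the solutions of $\rho_{\theta'}$. This works by (ii) for $\theta$.

For (ii), if $\theta\to\theta'$ has a realiser and $\theta$ is true, then $\theta$ has a realiser by (i). Hence so does $\theta'$, which is therefore true. The remaining cases, including those of function quantifiers, follow directly from the clauses.
\end{proof}

\begin{proposition}[$\SAC{k}$]\label{prop:realise-base}
The axioms of $\EL+\AC+\LPO$ are realised. Assuming $\SDC{k}$, so is $\DC$.
\end{proposition}

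\begin{proof}
The defining equations and $\LPO$ are universal closures of true arithmetic formulae, so Lemma~\ref{lem:arithmetic} applies.

For induction, let $a\Vdash\varphi(0)$ and $h\Vdash\forall n\,(\varphi(n)\to\varphi(n+1))$. By induction on $n$, the $\Sigma^1_k$-formula
\[\exists v\,(v_0=a\land\forall i<n\ (h\cdot i\cdot v_i\ev v_{i+1})\land c=v_n)\]
yields $\varphi(n)$.

For $\AC$, which implies quantifier-free choice, let $a\Vdash\forall n\,\exists\alpha\,\varphi(n,\alpha)$ and consider
\[\exists\gamma\,\exists v\,\bigl(\forall n\ (a\cdot n\ev\tuple{\gamma_n,v_n})\land c=\tuple{\gamma,\Lambda n.v_n}\bigr).\]
It has a solution by $\SAC{k}$, and every solution realises $\exists\gamma\,\forall n\,\varphi(n,\gamma_n)$.

For $\DC$, let $a$ realise the premise and let $\alpha$ be given. Consider
\[\exists\gamma\,\exists v\,\bigl(\gamma_0=\alpha\land\forall n\ (a\cdot n\cdot\gamma_n\ev\tuple{\gamma_{n+1},v_n})\land c=\tuple{\gamma,\tuple{\Lambda n.0,\Lambda n.v_n}}\bigr).\]
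Here $\gamma$ exists by $\SDC{k}$ and then $v$ exists by $\SAC{k}$. Every solution realises the existential statement required for $\alpha$.
\end{proof}

\subsection{Realisability of bar induction}

To realise bar induction, we guess at once all the values of a recursion over a well-founded tree. A \emph{tree} is a possibly empty set $T$ of finite sequences closed under initial segments. We write
\[T^+=\{\nil\}\cup\{s*m:s\in T,\ m\in\N\}\supseteq T,\]
and call the members of $T^+\setminus T$ the \emph{leaves}. For a function $v$ and a sequence $t$, let $v[t]$ be the code $\Lambda m.w_m$ whose only parameter $w$ is given by $w_m=v_{t*m}$. So $v[t]$ depends only on the functions $v_{t*m}$.

\begin{definition}[Labellings]
Fix a function $h$ and a $\Sigma^1_k$-formula $L(s,r)$. For $s\in T^+$, we call $v$ a \emph{labelling of $T$ above $s$} if, for every $t\in T^+$ with $s\sqsubseteq t$,
\[(t\notin T\to L(t,v_t))\land(t\in T\to h\cdot t\cdot v[t]\ev v_t).\]
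This is a $\Sigma^1_k$ condition. A \emph{labelling of $T$} is a labelling above $\nil$.
\end{definition}

\begin{lemma}[$\SAC{k}+\TI$]\label{lem:labelling}
Suppose that $h\Vdash\Ind(Q)$, that $L(s,r)$ always implies $r\Vdash Q(s)$, and that $T$ is a tree with no infinite path.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $v$ is a labelling of $T$ above $s$, then $v_s\Vdash Q(s)$.
\item If every leaf $t$ satisfies $\exists r\,L(t,r)$, then $T$ has a labelling.
\end{enumerate}
\end{lemma}

\begin{proof}
The relation given by $t*m\prec t$ for $t\in T$ is well-founded, so we may use $\TI$ along it.

For (i), we show that $v_t\Vdash Q(t)$ for all $t\in T^+$ extending $s$. At a leaf, this is the assumption on $L$. At $t\in T$, the inductive hypothesis gives $v[t]\Vdash\forall m\,Q(t*m)$. So every value of $h\cdot t\cdot v[t]$, and in particular $v_t$, realises $Q(t)$.

For (ii), we show that there is a labelling above each $s\in T^+$. A leaf has no proper extension in $T^+$, so there any $r$ with $L(s,r)$ will do. Let $s\in T$. By the inductive hypothesis and $\SAC{k}$, choose a labelling above $s*m$ for every $m$. These concern disjoint sets of nodes, so they combine into a single $v$ that is a labelling above every $s*m$. By (i), $v[s]\Vdash\forall m\,Q(s*m)$. Hence $h\cdot s\cdot v[s]$ has a value, and we reset $v_s$ to such a value. This changes no $v[t]$ with $s\sqsubseteq t$, so the result is a labelling above $s$.
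\end{proof}

\begin{proposition}[$\PCA{2}+\TI$]\label{prop:realise-bi}
For $k=2$, the scheme $\BIu$ is realised.
\end{proposition}

\begin{proof}
Let $a\Vdash\IsBar(Q)$ and $h\Vdash\Ind(Q)$. The $\Sigma^1_2$-formula
\[L(s,r)\df\exists\alpha\,\exists d\,\bigl(a\cdot\alpha\ev\tuple{d,r}\land s=\overline{\alpha}(d(0))\bigr)\]
implies $r\Vdash Q(s)$. Let $\rho(c)$ say that there are a tree $T$ with no infinite path and a labelling $v$ of $T$ with $c=v_{\nil}$. Having no infinite path is a $\Pi^1_1$ condition, so $\rho$ is $\Sigma^1_2$. By Lemma~\ref{lem:labelling}(i), every solution of $\rho$ realises $Q(\nil)$.

To see that there is a solution, use $\Pi^1_2$-comprehension to form the tree
\[T=\{s:\forall t\sqsubseteq s\ \forall r\,\neg L(t,r)\}.\]
It has no infinite path, because $a\cdot\alpha$ has a value for every $\alpha$. A leaf $t$ lies outside $T$ while its proper initial segments lie in $T$, so $\exists r\,L(t,r)$. Lemma~\ref{lem:labelling}(ii) now applies.
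\end{proof}

\begin{theorem}\label{thm:upper}
Every $\Pi^1_3$-sentence provable in $\EL+\AC+\DC+\BIu$ is provable in $\PCA{2}+\TI$.
\end{theorem}

\begin{proof}
Take $k=2$. By (F3), Lemma~\ref{lem:logic} and Propositions~\ref{prop:realise-base} and~\ref{prop:realise-bi}, the theory $\PCA{2}+\TI$ proves that the sentence has a realiser. By Lemma~\ref{lem:arithmetic}, it proves the sentence.
\end{proof}

\section{A lower bound for \texorpdfstring{$\EL+\BIu$}{unrestricted bar induction}}\label{sec:lower}

\subsection{Forcing with \texorpdfstring{$\Sigma^1_k$}{Sigma(1,k)} statements}

Fix $k\in\{1,2\}$ again, and work intuitionistically in $\SC_k$. Write $\sigma$ for $\sigma_k$. Our forcing conditions are functions $p$, where $q\geq p$ means $\sigma(p)\to\sigma(q)$. At the condition $p$, the statement $\sigma(p)$ plays the role of falsity.

In a formula to be translated, we regard $\varphi\lor\psi$ and $\exists x\,\varphi$ as abbreviations for $\neg(\neg\varphi\land\neg\psi)$ and $\neg\forall x\,\neg\varphi$, where $x$ is of either sort. Define
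\begin{align*}
(t=u)^p&\df t=u\lor\sigma(p), & (\varphi\land\psi)^p&\df\varphi^p\land\psi^p,\\
(\varphi\to\psi)^p&\df\forall q\geq p\,(\varphi^q\to\psi^q), & (\forall x\,\varphi)^p&\df\forall x\,\varphi^p.
\end{align*}
We say that $\varphi$ is \emph{forced} if $\varphi^p$ holds for all $p$ and all values of the free variables.

\begin{lemma}[$\SC_k$]\label{lem:forcing-logic}
If $\varphi^p$ and $q\geq p$, then $\varphi^q$. If $\sigma(p)$, then $\varphi^p$. Classical consequences of forced formulae are forced.
\end{lemma}

\begin{proof}
The first two claims follow by induction on $\varphi$. The clauses are those of a Kripke model, so they are sound for intuitionistic logic. The second claim takes care of the rule for $\bot$, and of the case of the equality rules in which $(t=u)^p$ holds because $\sigma(p)$ does.

It remains to force $\neg\neg\theta\to\theta$ for atomic $\theta$, as this law propagates through $\land$, $\to$ and $\forall$. Suppose $(\neg\neg\theta)^q$. If $\theta$ is true, then $\theta^q$. If it is false, then $(\neg\theta)^q$, so $\sigma(q)$, and again $\theta^q$.
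\end{proof}

Call a formula \emph{simple} if it is built from $\Pi^1_{k-1}$-formulae by connectives and number quantifiers. Simple formulae are decidable in $\SC_k$.

\begin{lemma}[$\SC_k$]\label{lem:absolute}
If $\varphi$ is simple or $\Sigma^1_k$, then $\varphi^p\leftrightarrow\varphi\lor\sigma(p)$. In particular, every forced $\Pi^1_{k+1}$-sentence is true.
\end{lemma}

\begin{proof}
By decidability, expanding the abbreviations for $\lor$ and $\exists n$ does not change the meaning of a simple formula. We argue by induction on the expanded formula. Atoms and conjunctions are immediate, as is the implication from right to left in every case.

Suppose $(\varphi\to\psi)^p$. If $\varphi$ is false, then $\varphi\to\psi$ holds. If $\varphi$ is true, then $\varphi^p$, hence $\psi^p$, hence $\psi\lor\sigma(p)$. Next, suppose $(\forall x\,\varphi)^p$, that is, $\forall x\,(\varphi\lor\sigma(p))$. We have $\forall x\,\varphi\lor\exists x\,\neg\varphi$, by $\NOS$ if $x$ is a number variable and by the extra scheme of $\SC_2$ otherwise. In the second case, $\sigma(p)$ follows.

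Now let $\varphi$ be $\exists\beta\,\delta(\beta)$ with $\delta$ in $\Pi^1_{k-1}$. If $\delta(\beta)$, then $\delta(\beta)^p$ and so $\varphi^p$. Conversely, suppose $(\neg\forall\beta\,\neg\delta(\beta))^p$. The disjunction $\varphi\lor\sigma(p)$ is equivalent to a $\Sigma^1_k$-formula, by using the first value of the witness as a tag. So Lemma~\ref{lem:normal} gives $q\geq p$ with
\[\sigma(q)\leftrightarrow\varphi\lor\sigma(p).\]
Since $\delta$ is decidable, we have $\forall\beta\,(\neg\delta(\beta)\lor\sigma(q))$, which is equivalent to $(\forall\beta\,\neg\delta(\beta))^q$. Therefore $\sigma(q)$, as required.

For the last claim, take $p=\lambda n.1$, for which $\sigma(p)$ is false.
\end{proof}

\begin{proposition}[$\SC_k$]\label{prop:force-base}
The axioms of $\EL$ and $\Pi^1_{k-1}$-comprehension are forced. If $k=2$ and $\TI$ holds, then $\TI$ is forced.
\end{proposition}

\begin{proof}
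True equations are forced, and induction for $\varphi$ is forced by applying induction to $\varphi^q$. If the premise of quantifier-free choice holds at $q$, then either $\sigma(q)$ or the premise is true. In the latter case, a choice function exists, and its defining property is a true simple formula, hence forced. Likewise, for $\psi$ in $\Pi^1_{k-1}$, the scheme $\CAD$ gives $\alpha$ satisfying the simple formula $\forall n\,(\alpha(n)=0\leftrightarrow\psi(n))$.

Let $k=2$, and suppose that both premises of $\TI$ hold at $q$. As $\WF(\prec)$ is simple, either $\sigma(q)$, and we are done, or $\WF(\prec)$ is true. In the second case, we prove $\varphi(m)^q$ by $\TI$. If $\varphi(m')^q$ for all $m'\prec m$, then $(\forall m'\prec m\,\varphi(m'))^q$ by the first two claims of Lemma~\ref{lem:forcing-logic}. The second premise then gives $\varphi(m)^q$.
\end{proof}

Since the axioms of $\EL$ are both true and forced, Lemma~\ref{lem:absolute} extends to every formula that $\EL$ proves equivalent to a $\Sigma^1_k$-formula.

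\begin{proposition}[$\SC_k+\FAN$]\label{prop:force-separation}
The scheme of $\Sigma^1_k$-separation is forced.
\end{proposition}

\begin{proof}
Given $\Sigma^1_k$-formulae $\varphi_0,\varphi_1$, put
\[E(n,m)\df(\varphi_0(n)\land m\neq0)\lor(\varphi_1(n)\land m\neq1).\]
Classically, $\exists n\,E(n,\alpha(n))$ says that $\alpha$ fails to separate. By Lemma~\ref{lem:forcing-logic}, it is therefore enough to derive $\sigma(q)$ from
\[\bigl(\forall n\,\neg(\varphi_0(n)\land\varphi_1(n))\bigr)^q\quad\text{and}\quad\bigl(\forall\alpha\,\exists n\,E(n,\alpha(n))\bigr)^q.\]
The formula $\exists n\,E(n,\alpha(n))$ is equivalent in $\EL$ to a $\Sigma^1_k$-formula. So Lemma~\ref{lem:absolute} gives
\[\forall n\,(\varphi_0(n)\land\varphi_1(n)\to\sigma(q))\quad\text{and}\quad\forall\alpha\,(\exists n\,E(n,\alpha(n))\lor\sigma(q)).\]
Let
\[R(s)\df\sigma(q)\lor\exists n<|s|\,E(n,s(n)).\]
This is a monotone bar, so $\FAN$ gives $\ell$ such that $R(s)$ for all $s\in2^\ell$. If $R(s*0)$ and $R(s*1)$, then either $R(s)$, or both $E(|s|,0)$ and $E(|s|,1)$. The latter means $\varphi_1(|s|)\land\varphi_0(|s|)$, which implies $\sigma(q)$ and hence $R(s)$ again. Downward induction from $\ell$ gives $R(\nil)$, that is, $\sigma(q)$.
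\end{proof}

\subsection{From separation to comprehension}

The remaining step is classical and known. It is an exercise in section VII.6 of \cite{simpson}, so we include a proof.

\begin{lemma}[$\PCA{1}$]\label{lem:separation}
The scheme of $\Sigma^1_2$-separation implies $\Pi^1_2$-comprehension.
\end{lemma}

\begin{proof}
Suppose that $\delta$ is $\Pi^1_1$ and that $\{n:\exists\beta\,\delta(n,\beta)\}$ is not a set. Call $Z\subseteq\N$ \emph{good} if each column $\{x:\tuple{n,x}\in Z\}$ is either empty or the graph of a function $\beta$ with $\delta(n,\beta)$. This is a $\Pi^1_1$ condition. The indices of the non-empty columns of $Z$ form a set, so any good $Z$ can be enlarged to a good set by filling one more column.

Apply (F4) to the formula ``$Z'$ is good and $Z\subsetneq Z'$''. The resulting $\Pi^1_1$-formula $F(Z,Z')$ is the graph of a partial function, which is defined on all good sets and whose values are good proper supersets of its arguments. We write $F(Z)$ for the value.

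An \emph{iteration} is a pair $(Z,\prec)$ such that
\begin{itemize}
\item $\prec$ is a well-founded relation on $Z$;
\item the relation $x\preceq y\df\neg(y\prec x)$ is a total preorder on $Z$;
\item $F(Z_{\prec y},Z_{\preceq y})$ for all $y\in Z$, where $Z_{\prec y}=\{x\in Z:x\prec y\}$ and similarly for $Z_{\preceq y}$.
\end{itemize}
Being an iteration is also a $\Pi^1_1$ condition. An \emph{initial segment} is a subset closed downwards under $\preceq$, with the restricted relation; it is again an iteration. We will show that there is no longest iteration, and then construct one.

\emph{Every iteration is a proper initial segment of another.} The set $Z$ is the union of the chain of good sets $Z_{\preceq y}$. A column, once non-empty, cannot grow along this chain, so $Z$ is good. Place $F(Z)\setminus Z$ above $Z$ as a single new equivalence class.

\emph{Of any two iterations $(Z,\prec)$ and $(Z',\prec')$, one is an initial segment of the other.} Let $D$ be the set of $y\in Z\cap Z'$ such that $Z_{\preceq y}=Z'_{\preceq'y}$ and the two relations agree on this set. Then $D$ is a common initial segment. If it is proper in both, choose minimal elements $y\in Z\setminus D$ and $y'\in Z'\setminus D$. Then $Z_{\prec y}=D=Z'_{\prec'y'}$, so $Z_{\preceq y}=F(D)=Z'_{\preceq'y'}$. In both iterations, $F(D)\setminus D$ is the equivalence class immediately above $D$. Hence $y\in D$, a contradiction.

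Now define two $\Sigma^1_2$ relations:
\begin{align*}
x<^*y&\df\text{some iteration $(Z,\prec)$ has $x\in Z$, and $y\notin Z$ or $x\prec y$},\\
y\leq^*x&\df\text{some iteration $(Z,\prec)$ has $y\in Z$, and $x\notin Z$ or $y\preceq x$}.
\end{align*}
By comparability, for any iteration $(Z,\prec)$, any $y\in Z$ and any $x\in\N$,
\[x<^*y\leftrightarrow x\in Z_{\prec y},\qquad y\leq^*x\leftrightarrow x\notin Z_{\prec y}.\]
As $y\leq^*x$ implies that $y$ lies in an iteration, it excludes $x<^*y$. By $\Sigma^1_2$-separation, there is a set $S$ containing every pair $\tuple{x,y}$ with $x<^*y$ and no pair with $y\leq^*x$. Write $P_y=\{x:\tuple{x,y}\in S\}$. For every iteration $(Z,\prec)$ and $y\in Z$, we have $P_y=Z_{\prec y}$. In particular, $\prec$ is the restriction of $S$ to $Z$.

By $\Pi^1_1$-comprehension, form
\[J=\{y:(P_y,S{\restriction}P_y)\text{ is an iteration}\},\qquad W=\bigcup_{y\in J}P_y.\]
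Each element of $W$ lies in an iteration. Conversely, given an iteration $(Z,\prec)$, extend it by one class and take $y$ in the new class. Then $P_y=Z$ and $y\in J$, so $Z\subseteq W$. Thus $W$ is the union of all iterations.

Any finitely many elements of $W$ lie in a common iteration, so $S$ induces a total preorder on $W$, of which every iteration is an initial segment. Well-foundedness and the condition on $F$ are inherited from these segments. So $(W,S{\restriction}W)$ is an iteration containing all iterations, which is impossible.

This proves $\Sigma^1_2$-comprehension, and $\Pi^1_2$-comprehension follows by taking complements.
\end{proof}

\subsection{The strength of \texorpdfstring{$\EL+\BIu$}{unrestricted bar induction}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We know that $\text{(a)}\subseteq\text{(b)}\subseteq\text{(c)}$, and Theorem~\ref{thm:upper} passes from (c) to (d). For the remaining direction, work in $\EL+\BIu$, which contains $\SC_2+\FAN+\TI$, and take $k=2$. By Propositions~\ref{prop:force-base} and~\ref{prop:force-separation}, the theory $\PCA{1}+\TI$ and $\Sigma^1_2$-separation are forced. By Lemmas~\ref{lem:forcing-logic} and~\ref{lem:separation}, every theorem of $\PCA{2}+\TI$ is forced. If such a theorem is a $\Pi^1_3$-sentence, it is true by Lemma~\ref{lem:absolute}.
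\end{proof}

Both directions are primitive recursive transformations of proofs. So the four theories are equiconsistent, have the same provably total recursive functions, and prove $\WF(\prec)$ for the same primitive recursive orderings. For the ordinal analysis of the classical theory, see \cite{rathjen-pi12}.

The lower bound passes to any system that interprets theory (b). For example:

\begin{corollary}\label{cor:czf}
Extend $\CZF$ by countable choice, $\LPO$, and monotone bar induction for sets $R$ and $Q$ of finite sequences. The resulting theory proves every $\Pi^1_3$-theorem of $\PCA{2}+\TI$.
\end{corollary}

\begin{proof}
In $\CZF$, the class $\N^{\N}$ is a set. Hence every formula of $\EL$ translates to a bounded formula and defines a set, so all axioms of theory (b) hold.
\end{proof}

Without $\LPO$, this theory is no stronger than $\CZF$ with the regular extension axiom \cite{rathjen-brouwer}, which has the much lower strength of $\Delta^1_2\text{-}\mathrm{CA}+\TI$. So the theorem of \cite{rathjen-lpo} that $\LPO$ adds no strength to $\CZF$ does not extend to $\CZF$ with countable choice and monotone bar induction.

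\section{Indispensability of undecidable bars on Baire space}\label{sec:weaker}

The proof of Proposition~\ref{prop:omniscience} uses a bar that is not known to be decidable, on a tree that branches infinitely. We will now show that the strength drops if either feature is given up. Throughout this section, $k=1$.

\begin{theorem}\label{thm:weaker}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\EL+\AC+\LPO+\FAN$ and $\ATR$ prove the same $\Pi^1_2$-sentences.
\item $\EL+\AC+\DC+\LPO+\FAN$ and $\ATR+\SDC{1}$ prove the same $\Pi^1_2$-sentences.
\item $\EL+\AC+\LPO+\BID$, with or without $\DC$ and $\FAN$, proves the same $\Pi^1_1$-sentences as $\ACA+\TI$.
\end{enumerate}
\end{theorem}

The proof-theoretic ordinals in (i) and (ii) are therefore $\Gamma_{\varepsilon_0}$ and $\varphi1\varepsilon_00$ (see \cite{jaeger-strahm}), and the one in (iii) is the Bachmann--Howard ordinal. A connection between compactness and $\ATR$ is also known in classical higher-order arithmetic \cite{normann-sanders}. The lower bound in (iii) is the negative translation argument found in \cite{moschovakis}.

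We first need compactness for $\Sigma^1_1$ covers. The proof amounts to a finite case of Kreisel's selection theorem for $\Pi^1_1$ predicates.

\begin{lemma}[$\ATR$]\label{lem:compact}
The scheme $\FAN$ holds for $\Sigma^1_1$-formulae $R$.
\end{lemma}

\begin{proof}
Call a binary sequence $s$ \emph{free} if no initial segment of it satisfies $R$. This is a $\Pi^1_1$ condition, so there is a sequence of non-empty trees $T_s$ such that $s$ is free exactly when $T_s$ has no infinite path. Suppose that there are free sequences of every length. We will choose one of each length.

Let $K_\ell$ be the product of the trees $T_s$ for $s\in2^\ell$. Its nodes are the families $u=(u_s)_{s\in2^\ell}$ of nodes $u_s\in T_s$ of equal length, and $u'$ is a child of $u$ when each $u'_s$ is a child of $u_s$. It has no infinite path, because one of its factors has none. By arithmetic transfinite recursion, simultaneously on all the $K_\ell$, define $G(u)\subseteq2^\ell$ as follows: $s\in G(u)$ if and only if for every child $t$ of $u_s$ in $T_s$, there is a child $u'$ of $u$ with $u'_s=t$ and $s\in G(u')$.

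Each $G(u)$ is non-empty, by induction on $K_\ell$. Indeed, if $G(u)$ were empty, we could choose for each $s$ a child $t_s$ of $u_s$ witnessing $s\notin G(u)$. Then $u'=(t_s)_s$ would be a child of $u$, and any $s\in G(u')$ would contradict the choice of $t_s$.

Let $s_\ell$ be the least member of $G$ at the root of $K_\ell$. By the definition of $G$, an infinite path through $T_{s_\ell}$ would lift to one through $K_\ell$, so $s_\ell$ is free. The initial segments of the sequences $s_\ell$ form an infinite binary tree. By K\"onig's lemma it has a path, and this path refutes the premise of $\FAN$.
\end{proof}

\begin{proposition}\label{prop:realise-weaker}
The scheme $\FAN$ is realised in $\ATR$, and $\BID$ is realised in $\ACA+\TI$.
\end{proposition}

\begin{proof}
Both theories prove $\SAC{1}$, by (F2). Let $a$ realise the premise of $\FAN$, and put
\[L(s,r)\df\exists\alpha\,\exists d\,\bigl(\forall n\,\alpha(n)\leq1\land a\cdot\alpha\ev\tuple{d,r}\land s=\overline{\alpha}(d(0))\bigr).\]
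Then $L(s,r)$ implies $r\Vdash R(s)$, and $\exists r\,L(s,r)$ is a $\Sigma^1_1$ bar of $2^{\N}$. Let $\rho(c)$ be the $\Sigma^1_1$-formula saying that there are $\ell$, $\tau$ and $v$ with
\[\forall s\in2^\ell\,(\tau(s)\sqsubseteq s\land L(\tau(s),v_s))\quad\text{and}\quad c=\tuple{\ell,\Lambda s.\Lambda b.\tuple{\tau(s),\tuple{0,v_s}}}.\]
It has a solution by Lemma~\ref{lem:compact} and $\SAC{1}$. Reading $s\in2^\ell$ and $t\sqsubseteq s$ as equations, every solution realises the conclusion of $\FAN$.

For $\BID$, note that $\CAD$ is realised, being a consequence of $\AC$. So we may assume that $R(s)$ is an equation $\tau(s)=0$. Suppose that $\IsBar(R)$ has a realiser, that $b\Vdash\forall s\,(R(s)\to Q(s))$ and that $h\Vdash\Ind(Q)$. By Lemma~\ref{lem:arithmetic}, the tree $T=\{s:\forall t\sqsubseteq s\ \tau(t)\neq0\}$ has no infinite path. Let $L(s,r)$ be $\tau(s)=0\land b\cdot s\cdot0\ev r$. Since $T$ is now given explicitly, the formula ``$c=v_{\nil}$ for some labelling $v$ of $T$'' is $\Sigma^1_1$. It yields $Q(\nil)$ by Lemma~\ref{lem:labelling}.
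\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weaker}]
The upper bounds follow as in Theorem~\ref{thm:upper}, from Propositions~\ref{prop:realise-base} and~\ref{prop:realise-weaker}. For $\DC$ in (iii), we use that $\ACA+\TI$ proves $\SDC{1}$, which is theorem VIII.5.12 in \cite{simpson}.

For the lower bounds, each of the intuitionistic theories contains $\SC_1$. In (i), Propositions~\ref{prop:force-base} and~\ref{prop:force-separation} and (F1) show that $\ATR$ is forced, so Lemma~\ref{lem:absolute} applies.

In (ii), we must also force $\SDC{1}$. Over $\ACA$, this scheme follows from its instances with an arithmetic matrix $\theta$, by carrying the existential witnesses along with the sequence. If the premise of such an instance holds at $q$, then $\forall n\,\forall\alpha\,\exists\beta\,(\theta(n,\alpha,\beta)\lor\sigma(q))$ by Lemma~\ref{lem:absolute}. For each $\alpha$, the scheme $\DC$ gives $\gamma$ with $\gamma_0=\alpha$ and $\forall n\,(\theta(n,\gamma_n,\gamma_{n+1})\lor\sigma(q))$. So the conclusion holds at $q$.

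In (iii), we use the G\"odel--Gentzen negative translation. Over $\SC_1$, it leaves arithmetic and $\Pi^1_1$-formulae unchanged up to equivalence, and in particular $\WF(\prec)$. The translations of quantifier-free choice and arithmetic comprehension follow from the untranslated statements. Instances of induction and $\TI$ translate to instances of the same schemes, and $\TI$ holds by Proposition~\ref{prop:basic}.
\end{proof}

\section{A concluding remark on omniscience and choice}

Proposition~\ref{prop:omniscience} might suggest that repeated use of $\BIu$ would decide every formula. The realisability model shows that the process stops after one function quantifier:

\begin{proposition}
The theory $\EL+\AC+\DC+\BIu$ does not prove $\forall p\,(\sigma_2(p)\lor\neg\sigma_2(p))$.
\end{proposition}

\begin{proof}
Otherwise this sentence has a realiser $a$ in the standard model, for $k=2$. By Lemma~\ref{lem:arithmetic} and abstraction, $\sigma_2(p)$ has a realiser exactly when it is true. So $\neg\sigma_2(p)$ is equivalent to the $\Sigma^1_2$-formula $\exists c\,(a\cdot p\ev c\land(\pi_0c)(0)\neq0)$. This is impossible, since $\sigma_2$ defines a complete boldface $\Sigma^1_2$ set.
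\end{proof}

No choice beyond that of $\EL$ is needed for the strength of $\BIu$. In theory (b), however, we used countable choice to pass from $\LPO$ to $\NOS$, and we do not know whether $\EL+\LPO+\BIM$ alone reaches $\Pi^1_2$-comprehension. Likewise, Corollary~\ref{cor:czf} is only a lower bound, and the exact strength of that set theory remains to be determined.

\end{document}
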